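# A short proof of Gaussian complete monotonicity up to order five for log-concave measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Wang proved that the first five time derivatives of the entropy along the heat flow alternate in sign when the initial measure is log-concave, in any dimension. His proof uses a higher-order Otto calculus. We give a short elementary proof. The product rule for one differential operator yields the five derivatives. Every resulting term but one is pointwise nonnegative, and a single identity absorbs the exception into a square. The same argument gives McKean's sharp Gaussian lower bound up to order five.

## 1. Introduction

Let $X$ be a random vector in $\mathbb R^d$ and $Z$ an independent standard Gaussian vector. For $t>0$ let $f=f(t,\cdot)$ be the density of $X_t=X+\sqrt t\,Z$, and put
$$
H(t)=\int f\log f\,dx,\qquad J_m(t)=2(-1)^mH^{(m)}(t).
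$$
Cheng and Geng [3] conjectured that $J_m\ge0$ for all $m\ge1$. This is the *Gaussian completely monotone conjecture*. A stronger conjecture, going back to McKean [12], says that Gaussian vectors minimize $J_m$ for a given covariance.

We call $X$ *log-concave* if it has a log-concave density on $\mathbb R^d$ or on an affine subspace.

**Theorem 1.** *Let $d\ge1$ and let $X$ be log-concave. Then $H$ is smooth on $(0,\infty)$, and for all $t>0$ and $1\le m\le5$,*
$$
J_m(t)\ \ge\ (m-1)!\int\operatorname{tr}\big[(-\nabla^2\log f)^m\big]\,f\,dx\ \ge\ 0 .
$$

The inequality $J_m\ge0$ is the main theorem of Wang [16, Theorem 1.1]. He uses $X+\sqrt{2t}\,Z$, so his signed $m$-th derivative is $2^{m-1}J_m(2t)$. The middle term gives the following sharp form.

**Corollary 2.** *Let $X$ be log-concave with covariance matrix $\Sigma$. For $t>0$ and $1\le m\le5$,*
$$
J_m(t)\ge(m-1)!\,\operatorname{tr}\big[(\Sigma+tI)^{-m}\big],
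$$
*with equality if and only if $X$ is Gaussian, possibly degenerate.*

### Previous results

For general $X$, the inequality $J_m\ge0$ was proved for $m\le2$ by Costa [4] (see also Villani [15]), for $d=1$ and $m\le4$ by Cheng and Geng [3], and for $d\le4$ and $m=3$ by Guo, Yuan and Gao [7].

For log-concave $X$, Toscani [14] treated $m=3$ in all dimensions. Zhang, Anantharam and Geng [17] treated $d=1$ and $m\le5$ by linear matrix inequalities. Both works also give McKean's bound. The case $d=2$, $m=4$ is in [7]. Wang [16] then proved $J_m\ge0$ for all $d$ and $m\le5$. His is the only proof of that theorem I know of.

Neither hypothesis can be dropped. Gu and Sellke [6] found a measure on $\mathbb R$ with $J_5<0$ at some time, and showed that the conjecture fails at some order for a log-concave measure. Zou, Fan, Gao and J. Wang [18] gave explicit log-concave counterexamples at every sufficiently large order.

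### What is new

The proof in [16] computes the higher Wasserstein differentials of the entropy and expands the time derivatives as sums over trees. It then treats three trees at order four and six at order five. The values of the trees contain $\nabla\log f$ and Laplacians, which are removed by a diagram calculus for integration by parts. The last tree needs a case distinction and two claims whose computations are omitted. The analytic justification is left to an adaptation of earlier papers.

The proof below uses no Wasserstein calculus, trees, diagrams, case distinctions or computer search. We differentiate with an operator $D$ that annihilates $\nabla\log f$, so the unwanted terms never appear. Orders $m\le4$ then follow by inspection, and order five needs one further identity (Lemma 5). All computations and regularity arguments are included. To my knowledge, Corollary 2 has not been stated before for $m=4,5$ and $d\ge2$.

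The ingredients have the following origins.

- The operator $D$ is the space-time generator of time-reversed Brownian motion. See Föllmer [5], and Klartag and Putterman [8] for its use with log-concave measures.
- Expansions of entropy derivatives in iterated gradients are due to Ledoux [9, 10]. For $d=1$, formulas (8) below are his; they are also listed in [11].
- Lemma 5 is a weighted version of the integrated Bochner formula of Bakry and Émery [1]. It is equivalent to one of the identities stated, with the computation omitted, in [16, §5.3.3]. We prove it directly.

The new observation is that this one identity, applied to the iterated-gradient expansion, proves the whole theorem.

We use two classical facts about a log-concave vector $X$: it has finite moments of all orders [2], and the density of $X_t$ is log-concave [13].

## 2. Differentiating averages

Write $f=e^{-V}$ and $\langle g\rangle=\int gf\,dx$. Subscripts on $V$ denote spatial derivatives, and repeated indices are summed. The Hessian $A=(V_{ij})$ is positive semidefinite because $f$ is log-concave. Define
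$$
L=\Delta-V_a\partial_a,\qquad D=-\partial_t+\tfrac12\Delta-V_a\partial_a .
$$
The heat equation $\partial_tf=\frac12\Delta f$ reads $\partial_tV=\frac12LV$, or equivalently
$$
DV=-\tfrac12V_aV_a. \tag{1}
$$
Directly from the definitions,
$$
D\,\partial_ig=\partial_iDg+V_{ia}\,\partial_ag,\qquad L\,\partial_ig=\partial_iLg+V_{ia}\,\partial_ag. \tag{2}
$$

Let $\mathcal P$ be the algebra of polynomials in $V$ and its spatial derivatives. It is stable under $\partial_i$ and, since $\partial_tV=\frac12LV$, under $\partial_t$.

**Lemma 3.** *For $g,h\in\mathcal P$, the average $\langle g\rangle$ is finite and differentiable in $t>0$, and*
$$
\langle h\,Lg\rangle=-\langle\partial_ah\,\partial_ag\rangle, \tag{3}
$$
$$
-\frac{d}{dt}\langle g\rangle=\langle Dg\rangle. \tag{4}
$$

*Proof.* We first check integrability. Differentiating $f(t,x)=(2\pi t)^{-d/2}\,\mathbb E\,e^{-|x-X|^2/2t}$ in $x$ gives
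$$
\frac{\partial^\alpha f}{f}(t,x)=t^{-|\alpha|/2}\,\mathbb E\big[p_\alpha(Z)\mid X_t=x\big]
$$
for some polynomial $p_\alpha$. By Jensen's inequality, for every $q\ge1$,
$$
\big\langle|\partial^\alpha f/f|^q\big\rangle\le t^{-q|\alpha|/2}\,\mathbb E|p_\alpha(Z)|^q,
\qquad
0\le V-\tfrac d2\log(2\pi t)\le\frac{\mathbb E|x-X|^2}{2t}.
$$
Each $g\in\mathcal P$ is a polynomial in $V$ and the ratios $\partial^\alpha f/f$, and $X$ has all moments. By Hölder's inequality, $\langle|g|\rangle$ is therefore locally bounded in $t>0$.

In particular $gf$ and $\partial_a(gf)=(\partial_ag-V_ag)f$ are both integrable, so $\int\partial_a(gf)\,dx=0$. Replacing $g$ by $h\,\partial_ag$ and summing over $a$ gives (3).

By Fubini's theorem, $\langle g\rangle$ is an indefinite integral of $\langle\partial_tg-g\,\partial_tV\rangle$. So the average of every element of $\mathcal P$ is continuous in $t$. This applies also to $\partial_tg-g\,\partial_tV$, so $\langle g\rangle$ is $C^1$. Using (3) in the second and last steps,
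$$
\frac d{dt}\langle g\rangle=\big\langle\partial_tg-\tfrac12g\,LV\big\rangle=\big\langle\partial_tg+\tfrac12V_a\partial_ag\big\rangle=\big\langle\tfrac12Lg-Dg\big\rangle=-\langle Dg\rangle .\qquad\square
$$

Since $H=-\langle V\rangle$, equations (1) and (4) show that $H$ is smooth and
$$
J_m=\big\langle D^{m-1}|\nabla V|^2\big\rangle. \tag{5}
$$

## 3. The first five derivatives

Starting from (1) and applying (2) four times, we get
$$
\begin{aligned}
DV_i&=0,\\
DV_{ij}&=V_{ia}V_{aj},\\
DV_{ijk}&=V_{ia}V_{ajk}+V_{ja}V_{aik}+V_{ka}V_{aij},\\
DV_{ijkl}&=V_{ia}V_{ajkl}+V_{ja}V_{aikl}+V_{ka}V_{aijl}+V_{la}V_{aijk}\\
&\quad+V_{ila}V_{ajk}+V_{jla}V_{aik}+V_{kla}V_{aij}.
\end{aligned} \tag{6}
$$

Let $N_k=V_{i_1\dots i_k}V_{i_1\dots i_k}$ and $T_k=\operatorname{tr}A^k$. Both are nonnegative, and $N_2=T_2$. We need five more contractions, all invariant under orthogonal changes of coordinates. At a given point, choose coordinates in which $A=\operatorname{diag}(\lambda_1,\dots,\lambda_d)$. Since $\lambda_i\ge0$, four of the five are nonnegative:
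$$
\begin{aligned}
P&:=V_{ij}V_{ikl}V_{jkl}&&=\textstyle\sum\lambda_iV_{ikl}^2\ \ge0,\\
Q&:=V_{ij}V_{ikla}V_{jkla}&&=\textstyle\sum\lambda_iV_{ikla}^2\ \ge0,\\
R&:=V_{ia}V_{aj}V_{ikl}V_{jkl}&&=\textstyle\sum\lambda_i^2V_{ikl}^2\ \ge0,\\
S&:=V_{ij}V_{kl}V_{ika}V_{jla}&&=\textstyle\sum\lambda_i\lambda_kV_{ika}^2\ \ge0,\\
W&:=V_{ijkl}V_{ija}V_{kla}.
\end{aligned} \tag{7}
$$

The operator $D$ is $\frac12\Delta$ plus a derivation. Hence $D$ of a product is a sum of terms of two kinds:

- *single terms:* for each factor, apply $D$ to that factor;
- *pair terms:* for each unordered pair of factors, apply $\partial_a$ to both, where $a$ is a new summation index.

**Lemma 4.** *For each $g$ in the table, $Dg$ is the sum of the two entries in its row.*

| $g$ | single terms | pair terms |
|---|---|---|
| $N_1$ | $0$ | $N_2$ |
| $N_2$ | $2T_3$ | $N_3$ |
| $N_3$ | $6P$ | $N_4$ |
| $N_4$ | $8Q+6W$ | $N_5$ |
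| $T_3$ | $3T_4$ | $3P$ |
| $T_4$ | $4T_5$ | $4R+2S$ |
| $P$ | $3R+4S$ | $Q+2W$ |

*Proof.* For $N_k$, the only pair term is $N_{k+1}$. The single terms add up to $2V_{i_1\dots i_k}DV_{i_1\dots i_k}$. By (6), for $k=1,2,3,4$ this equals $0$, $2T_3$, $2\cdot3P$ and $2(4Q+3W)$ respectively.

For $T_k$, the single terms add up to $kT_{k+1}$, because $DA=A^2$. In $T_3=V_{ij}V_{jk}V_{ki}$, each of the three pairs gives $V_{ija}V_{jka}V_{ki}=P$. In $T_4=V_{ij}V_{jk}V_{kl}V_{li}$, each of the four cyclically adjacent pairs gives $V_{ija}V_{jka}V_{kl}V_{li}=R$. Each of the two opposite pairs gives $V_{ija}V_{jk}V_{kla}V_{li}=S$.

In $P=V_{ij}V_{ikl}V_{jkl}$, applying $D$ to the first factor gives $R$. Applying it to the second gives
$$
V_{ij}\,(V_{ia}V_{akl}+V_{ka}V_{ail}+V_{la}V_{aik})\,V_{jkl}=R+2S,
$$
and the third gives the same by symmetry. The pair formed by the last two factors gives $Q$. Each of the other two pairs gives $V_{ija}V_{ikla}V_{jkl}=W$. $\square$

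By (5) and the table, each line below follows from the preceding one by applying $D$ inside the average:
$$
\begin{aligned}
J_1&=\langle N_1\rangle,\\
J_2&=\langle N_2\rangle,\\
J_3&=\langle N_3+2T_3\rangle,\\
J_4&=\langle N_4+12P+6T_4\rangle,\\
J_5&=\big\langle(N_5+8Q+6W)+12(3R+4S+Q+2W)+6(4T_5+4R+2S)\big\rangle\\
&=\langle N_5+20Q+60R+60S+30W+24T_5\rangle .
\end{aligned} \tag{8}
$$
Every term in (8) is pointwise nonnegative, except possibly $W$.

## 4. The remaining term

Put
$$
K:=V_{ij}\,(LV_{ik})\,(LV_{jk}).
$$
For each $k$, the summand is the quadratic form $A$ evaluated at the vector $(LV_{ik})_i$. Hence $K\ge0$.

**Lemma 5.** $\langle K\rangle=\langle Q+S+3W\rangle$.

*Proof.* Apply (3), then (2) in the form $\partial_aLV_{ik}=LV_{ika}-V_{ab}V_{ikb}$, then (3) again:
$$
\begin{aligned}
\langle K\rangle&=-\big\langle\partial_a(V_{ij}\,LV_{ik})\,V_{jka}\big\rangle\\
&=-\langle V_{ija}V_{jka}\,LV_{ik}\rangle-\langle V_{ij}V_{jka}\,LV_{ika}\rangle+\langle V_{ij}V_{ab}V_{jka}V_{ikb}\rangle\\
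&=\big\langle(V_{ijab}V_{jka}+V_{ija}V_{jkab})V_{ikb}\big\rangle+\big\langle(V_{ijb}V_{jka}+V_{ij}V_{jkab})V_{ikab}\big\rangle+\langle S\rangle .
\end{aligned}
$$
The four products in the last line are, in order, $W$, $W$, $W$ and $Q$. $\square$

**Proof of Theorem 1.** We must show that $J_m\ge(m-1)!\,\langle T_m\rangle$; recall that $T_m\ge0$.

For $m=1$ there is equality, since $\langle T_1-N_1\rangle=\langle LV\rangle=0$ by (3). For $m=2$ there is equality, since $N_2=T_2$. For $m=3,4$ the inequality follows from (8), since $N_3,N_4,P\ge0$.

For $m=5$, Lemma 5 gives $30\langle W\rangle=10\langle K-Q-S\rangle$. Substituting this in (8),
$$
J_5=\big\langle N_5+10K+10Q+60R+50S+24T_5\big\rangle\ \ge\ 24\,\langle T_5\rangle .\qquad\square
$$

## 5. Gaussian optimality

**Proof of Corollary 2.** Repeated indices are not summed in this proof. After a translation and a rotation, we may assume that $\mathbb EX=0$ and $\Sigma=\operatorname{diag}(s_1,\dots,s_d)$.

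Integration by parts, justified as in Lemma 3, gives $\langle x_iV_i\rangle=1$ and $\langle V_{ii}\rangle=\langle V_i^2\rangle$. Since $\langle x_i^2\rangle=s_i+t$, the Cauchy–Schwarz inequality gives the Cramér–Rao bound
$$
\langle V_{ii}\rangle\ge(s_i+t)^{-1},
$$
with equality only if $V_i=x_i/(s_i+t)$.

Since $A$ is positive semidefinite, the spectral theorem and Jensen's inequality give $(A^m)_{ii}\ge V_{ii}^m$. By Theorem 1 and Jensen's inequality again,
$$
\frac{J_m}{(m-1)!}\ \ge\ \sum_i\langle V_{ii}^m\rangle\ \ge\ \sum_i\langle V_{ii}\rangle^m\ \ge\ \sum_i(s_i+t)^{-m}.
$$

If equality holds, then $V_i=x_i/(s_i+t)$ for all $i$, so $X_t$ is Gaussian. Dividing characteristic functions shows that $X$ is Gaussian. Conversely, if $X$ is Gaussian then $2H(t)=-\sum_i\log\big(2\pi e(s_i+t)\big)$, and differentiating gives equality. $\square$
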